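\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bs}{\setminus}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Bordered Riemann surfaces in $\C^2$ without exposed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Forstneri\v c and Wold says that a smoothly bounded compact
complex curve in $\C^2$ becomes biholomorphic to a closed curve in $\C^2$
once its boundary is deleted. We give a simpler proof, in which no boundary
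point is exposed or sent to infinity by a pole. It rests on the fact that
closed real analytic curves lying outside a polynomially convex compact set
can be expelled from any ball by an automorphism of $\C^2$ that hardly moves
the set.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Whether $\C^2$ contains a closed nonsingular copy of every open Riemann
surface is a long-standing question \cite[Conjecture 3.7]{BN} which, as far
as we know, remains unanswered. For the interior of a bordered Riemann
surface, Forstneri\v c and Wold \cite{FW} reduced it to the problem of
embedding the compact surface itself. The aim of this paper is to give a
simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FW}}]
\label{curves}
Let $\overline\Sigma\subset\C^2$ be a compact complex curve, reducible or
not, whose boundary $b\Sigma$ is of class $\cC^r$ with $r>1$, and put
$\Sigma=\overline\Sigma\bs b\Sigma$. For every compact set $K\subset\Sigma$
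and every $\e>0$ there is a proper holomorphic embedding
$\varphi\colon\Sigma\hookrightarrow\C^2$ with $|\varphi(x)-x|<\e$ for all
$x\in K$.
\end{theorem}

Here $\overline\Sigma$ is a $\cC^r$ surface with boundary near $b\Sigma$,
and $\Sigma$ is an analytic set of pure dimension one which may have finitely
many singular points. An embedding of $\Sigma$ is understood to be an
isomorphism of reduced complex spaces onto its image. The theorem applies,
for instance, to smoothly bounded relatively compact domains in affine
curves. We prove it in \S\ref{proof}. The following consequence is derived
as in \cite{FW}.

\begin{corollary}
\label{main}
Let $\overline D$ be a compact bordered Riemann surface with $\cC^r$
boundary, $r>1$. Every $\cC^1$ embedding $\overline D\hookrightarrow\C^2$
that is holomorphic on $D$ is a locally uniform limit on $D$ of proper
holomorphic embeddings $D\hookrightarrow\C^2$.
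\end{corollary}

\begin{proof}
As recalled in \S\ref{normalization}, we may regard $D$ as a domain with real
analytic boundary in a Riemann surface, and approximate the given map in
$\cC^1(\overline D)$ by one that is holomorphic near $\overline D$. The new
map still embeds $\overline D$, and Theorem \ref{curves} applies to its
image.
\end{proof}

We now describe the earlier work and how our argument differs from it.

Proper embeddings in $\C^2$ were found for the disc by Kasahara and Nishino
(see \cite{Stehle}), for annuli by Laufer \cite{Laufer}, and for finitely
connected planar domains without punctures by Globevnik and Stens\o nes
\cite{GS}. Wold \cite{Wold1,Wold2} treated curves that have an
\emph{exposed point} in each boundary component, that is, a point $p$ such
that the line through $p$ in a fixed direction meets the curve only at $p$,
and transversely. A rational shear with poles at these points opens the
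boundary curves into unbounded arcs, and automorphisms of $\C^2$ then push
the arcs to infinity.

The chief contribution of \cite{FW} was to create exposed points without
changing the conformal structure. This is done by constructing conformal maps
onto domains with long spikes, gluing them to the identity by the splitting
lemma for biholomorphic maps \cite[Theorem 4.1]{F:Acta}, and steering the
spikes in $\C^2$ by Mergelyan approximation. The later accounts known to us
follow the same route; see \cite[\S 9.10]{F:book} and \cite{AF}. Closest to
our point of view is the lemma of Alarc\'on and Forstneri\v c
\cite[Lemma 1.1]{AF}, which pushes the boundary out of a ball while keeping
the surface compact. Its proof exposes boundary points, sends them to
infinity, and then brings them back.

We show that the boundary curves need not be opened at all: automorphisms
can push \emph{closed} curves to infinity (Theorem \ref{push}). Thus the
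spikes, the splitting lemma, the exposed points and the analysis of unbounded
arcs all disappear from the proof.

As in \cite[Lemma 1]{Wold1}, which builds on \cite{BF}, our automorphism is
the composition of two maps. One is given by Anders\'en--Lempert theory and
moves the part of the curves inside a cylinder; the other is a shear that
takes care of the rest. Wold obtains the shear from Mergelyan's theorem,
and for this the projection of the curves must create no holes outside the
base of the cylinder. The new step (Lemma \ref{shear}) is to apply
Mergelyan's theorem only on the base and to add a monomial $aw^n$. For large
$n$ this term is huge outside the cylinder, whatever the projection looks
like. Where a curve crosses the cylinder, the monomial traces a logarithmic
spiral, which can be kept away from the set to be avoided. Shears by high
powers are a familiar device in this subject \cite{Stehle,GS,Gl}, but we have
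not found Theorem \ref{push} in the literature.

The rest of the proof is a standard perturbation, which places the curve in
an affine algebraic curve (\S\ref{normalization}), followed by the usual
push-out construction of a Fatou--Bieberbach domain (\S\ref{proof}). We
include both in full. No result of \cite{FW,Wold1,Wold2} is used.

\begin{example}
A disc in a complex line needs no perturbation, and Theorem \ref{FB} below
gives a Fatou--Bieberbach domain whose intersection with the line has this
disc as a connected component. This recovers a theorem of Wold
\cite{Wold3}. An annulus in a line does need one, since the hull of a circle
around the hole contains the inner boundary curve.
\qed
\end{example}

\section{Construction of an automorphism}
\label{automorphism}

The goal of this section is Theorem \ref{push}, which is the heart of the
proof.

We write $(z,w)$ for the coordinates on $\C^2$ and $\widehat X$ for the
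polynomial hull of a compact set $X$. Arcs and closed curves are compact and
embedded. Recall that automorphisms preserve polynomial convexity, and that a
polynomially convex compact set in $\C$ or $\C^2$ has connected complement.
We use the following theorem of Anders\'en--Lempert and
Forstneri\v c--Rosay (\cite{AL}, \cite[Theorem 2.1]{FR}; see also
\cite[Theorem 4.12.1]{F:book}) and that of Stolzenberg \cite{Stolz}.

\begin{itemize}
\item[(A)] \emph{Let $\Theta_t$, $t\in[0,1]$, be a smooth isotopy of
injective holomorphic maps from a neighborhood of a compact set
$X\subset\C^2$ into $\C^2$, with $\Theta_0=\id$. If every $\Theta_t(X)$ is
polynomially convex, then $\Theta_1$ is a uniform limit on $X$ of
automorphisms of $\C^2$.}
\item[(S)] \emph{Let $L\subset\C^2$ be a polynomially convex compact set,
possibly empty, and let $E$ be a finite union of compact smooth curves. Then
$\widehat{L\cup E}\bs(L\cup E)$ is empty or an analytic subset of
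$\C^2\bs(L\cup E)$ of pure dimension one. It is empty if $E$ consists of
pairwise disjoint arcs which miss $L$.}
\end{itemize}

Our first lemma is a well known consequence of these two results.

\begin{lemma}
\label{arcs}
Let $L\subset\C^2$ be compact and polynomially convex, and let
$E\subset\C^2\bs L$ be a finite union of pairwise disjoint real analytic
arcs. Given $\rho,\e>0$, there is $\psi\in\Aut\C^2$ with $|\psi-\id|<\e$ on
$L$ and $\psi(E)\subset\{|w|>\rho\}$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to\C^2$ be a regular real analytic parametrization of
one of the arcs, and choose a vector $v$ lying in none of the lines
$\C\gamma'(s)$. The map $G(s,s')=\gamma(s)+s'v$ is then biholomorphic on a
thin convex neighborhood $U\subset\C^2$ of $[0,1]\times\{0\}$. Do this for
every arc, in such a way that the sets $G(U)$ have pairwise disjoint compact
closures missing $L$.

As $\tau$ decreases from $1$ to a small number $\tau_0>0$, the maps
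$x\mapsto G(\tau G^{-1}(x))$ contract $G(U)$ within itself into a small ball
about $\gamma(0)$. Next, translate these balls along pairwise disjoint smooth
paths in $\C^2\bs L$ leading from the points $\gamma(0)$ to $\{|w|>\rho\}$.
If $\tau_0$ is small enough, the balls stay away from each other and from
$L$, and they end in $\{|w|>\rho\}$. Extend this isotopy by the identity near
$L$ and reparametrize the time to make it smooth. At each time the image of
$L\cup E$ is polynomially convex by (S), so (A) gives $\psi$.
\end{proof}

The next lemma takes the place of the exposing of boundary points.

\begin{lemma}
\label{shear}
Let $\Gamma\subset\C^2$ be a finite union of pairwise disjoint smooth closed
curves. Assume that $\Gamma$ meets the cylinder $\{|w|=1\}$ transversely, in
points whose $w$-coordinates are distinct. Let $C$ be a polynomially convex
compact set disjoint from $E=\Gamma\cap\{|w|\le1\}$. Given $\e>0$ and
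$0<\rho<1$, there is a polynomial $g$ with $|g|<\e$ on $\{|w|\le\rho\}$ such
that the shear $\sigma(z,w)=(z+g(w),w)$ satisfies
$\sigma(\Gamma)\cap C=\emptyset$.
\end{lemma}

\begin{proof}
Let $(\alpha_j,\omega_j)$, $j=1,\ldots,k$, be the points of $\Gamma$ on the
cylinder. Near each of them we parametrize $\Gamma$ by $s=\log|w|$, as
$s\mapsto(z_j(s),w_j(s))$. Then
\begin{equation}
\label{spiral}
  w_j(s)=\omega_j\exp\bigl(\mu_j s+o(s)\bigr)\quad (s\to0),
  \qquad \operatorname{Re}\mu_j=1 .
\end{equation}
The spiral $t\mapsto e^{\mu_jt}$ $(t\in\R)$ runs from $0$ to $\infty$ and
meets the unit circle only at $1$, so it stays at a positive distance from
$-1$. Choose $M$ with $C\subset\{|z|\le M\}$. We can then fix a number $a>M$
so large that
\begin{equation}
\label{large}
  |a+ae^{\mu_jt}|>M+1\qquad (t\in\R,\ j=1,\ldots,k).
\end{equation}

We first find a polynomial $p$ such that
\begin{itemize}
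\item[(i)] $|p|<\e/2$ on $\{|w|\le\rho\}$,
\item[(ii)] $(z+p(w),w)\notin C$ for all $(z,w)\in E$, and
\item[(iii)] $|\alpha_j+p(\omega_j)-a|<1$ for all $j$.
\end{itemize}
The slice $\{z\colon(z,\omega_j)\in C\}$ is polynomially convex, so its
complement in $\C$ is connected. This complement contains $\alpha_j$ and $a$.
Hence there is a path $\lambda_j\colon[0,1]\to\C$ from $0$ to $a-\alpha_j$
with $(\alpha_j+\lambda_j(t),\omega_j)\notin C$ for all $t$. Choose
$\delta>0$ so small that $e^{-\delta}>\rho$, that the part of $E$ where
$|w|\ge e^{-\delta}$ consists of the arcs
$\{(z_j(s),w_j(s))\colon-\delta\le s\le0\}$, that the projections
$w_j([-\delta,0])$ are pairwise disjoint, and that
\[
  \bigl(z_j(s)+\lambda_j(t),\,w_j(s)\bigr)\notin C
  \qquad(-\delta\le s\le0,\ 0\le t\le1).
\]
The compact set
$Y=\{|w|\le e^{-\delta}\}\cup\bigcup_j w_j([-\delta,0])$ is a disc with $k$
disjoint arcs attached, so $\C\bs Y$ is connected. Define a continuous
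function $p_0$ on $Y$ by $p_0=0$ on the disc and
$p_0(w_j(s))=\lambda_j(1+s/\delta)$ on the arcs. It satisfies (i)--(iii).
These conditions are open in the uniform norm on $Y$, so Mergelyan's theorem
gives $p$.

By the pigeonhole principle there is a sequence of integers $n\to+\infty$
along which $\omega_j^n\to1$ for every $j$. We claim that
\[
  g(w)=p(w)+aw^n
\]
has the required properties for all large $n$ in this sequence. The bound on
$\{|w|\le\rho\}$ follows from (i). Suppose that for infinitely many such $n$
there is a point $(\xi_n,\eta_n)\in\Gamma$ with
$(\xi_n+p(\eta_n)+a\eta_n^n,\eta_n)\in C$. The numbers $\eta_n^n$ are then
bounded. Passing to a subsequence, we get
$(\xi_n,\eta_n)\to(\xi,\eta)\in\Gamma$ and $\eta_n^n\to u\in\C$, where
\begin{equation}
\label{limit}
  \bigl(\xi+p(\eta)+au,\ \eta\bigr)\in C .
\end{equation}
As $\eta_n^n$ is bounded, $|\eta|\le1$. Thus $(\xi,\eta)\in E$, and (ii)
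shows that $u\ne0$. This forces $|\eta|=1$, so
$(\xi,\eta)=(\alpha_j,\omega_j)$ for some $j$, and $\eta_n=w_j(s_n)$ with
$s_n\to0$. Now $ns_n=\log|\eta_n^n|$ tends to $t=\log|u|$, and
\eqref{spiral} gives $u=e^{\mu_jt}$. By (iii) and \eqref{large},
\[
  |\xi+p(\eta)+au|\ge|a+ae^{\mu_jt}|-1>M,
\]
which contradicts \eqref{limit}.
\end{proof}

We now combine the two lemmas.

\begin{theorem}
\label{push}
Let $L\subset\C^2$ be compact and polynomially convex, and let
$\Gamma\subset\C^2\bs L$ be a finite union of pairwise disjoint closed real
analytic curves. For every closed ball $B$ and every $\e>0$ there is
$\phi\in\Aut\C^2$ with $|\phi-\id|<\e$ on $L$ and
$\phi(\Gamma)\cap B=\emptyset$.
\end{theorem}

\begin{proof}
We are free to replace $L$ and $\Gamma$ by their images under an automorphism
that is close to the identity on $L$. Choose $\rho>0$ with $|w|<\rho$ on $L$.
Applying Lemma \ref{arcs} to one small arc in each component of $\Gamma$, we
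may thus assume that every component has a point where $|w|>\rho+1$.

Next we put $\Gamma$ in general position. By Sard's theorem the map
\[
  (x,y)\mapsto-\frac{w(x)-w(y)}{z(x)-z(y)}\in\C,
\]
defined on the real surface
$\{(x,y)\in\Gamma\times\Gamma\colon z(x)\ne z(y)\}$, has arbitrarily small
regular values $b$. The fiber over $b$ is countable, so the linear form
$w+bz$ identifies at most countably many pairs of distinct points of
$\Gamma$. Take this form as the new coordinate $w$; for small $b$ the
inequalities above persist. Almost every number in $(\rho,\rho+1)$ is a
regular value of $|w|$ on $\Gamma$ and is not attained at any of these pairs.
Divide $w$ by such a number.

Now $L\subset\{|w|<1\}$, and $\Gamma$ meets $\{|w|=1\}$ as in Lemma
\ref{shear}. The set $E=\Gamma\cap\{|w|\le1\}$ contains no whole component of
$\Gamma$, so it is a finite union of pairwise disjoint real analytic arcs.
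Lemma \ref{arcs} gives $\psi\in\Aut\C^2$ with $|\psi-\id|<\e$ on $L$ and
$\psi(E)\cap B=\emptyset$. The compact set $C=\psi^{-1}(B)$ is polynomially
convex and misses $E$. Lemma \ref{shear} gives a shear $\sigma$ with
$\sigma(\Gamma)\cap C=\emptyset$, and we may take it so close to the identity
on $L$ that $|\psi\circ\sigma-\id|<\e$ there. Put $\phi=\psi\circ\sigma$.
\end{proof}

\section{Normalization and polynomial convexity of complex curves}
\label{normalization}

In this section we perturb $\overline\Sigma$ so that the compact sets to
which Theorem \ref{push} will be applied are polynomially convex. Only
standard methods are involved.

Let $\nu\colon D\to\Sigma$ be the normalization (see \cite[\S6]{Chirka}). It
is biholomorphic outside the finite set $Q=\nu^{-1}(\Sigma_{\rm sing})$. Each
of the boundary curves of $\Sigma$ has a collar conformally equivalent to an
annulus $\{1<|\zeta_j|<c_j\}$, where $|\zeta_j|\to1$ at the boundary curve.
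Near a boundary point, projection to the tangent line identifies $\Sigma$
with one side of a planar $\cC^r$ arc. Since $r>1$, the Kellogg--Warschawski
theorem \cite[\S3.3]{Pom} shows that $\zeta_j$ extends to a $\cC^1$
diffeomorphism up to the boundary. Attaching the discs $\{|\zeta_j|\le1\}$ to
$D$, we obtain a compact Riemann surface $S$, possibly disconnected. The map
$\nu$ is of class $\cC^1$ on $\overline D\subset S$ and is an embedding near
$bD$. Every component of $S$ contains one of the discs, because $\nu$ is
nowhere locally constant. Fix $c$ with $1<c<\min_j c_j$, and set
\[
  R=S\bs\bigcup_j\{\zeta_j=0\},\qquad
  K_t=S\bs\bigcup_j\{|\zeta_j|<t\}\quad(1<t\le c).
\]
The compact sets $K_t$ exhaust $D$ as $t\searrow1$.

Let $\cM$ be the algebra of meromorphic functions on $S$ with no poles in
$R$. We need two classical facts about it.

\begin{itemize}
\item[(R)] \emph{There is a function in $\cM$ with prescribed finite jets at
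finitely many points of $R$ and with a pole at every point of $S\bs R$.}
\item[(M)] \emph{Every $\cC^1$ function on $\overline D$ which is holomorphic
on $D$ is a limit in $\cC^1(\overline D)$ of functions in $\cM$ that agree
with it to a given finite order on $Q$.}
\end{itemize}
The first follows from the Riemann--Roch theorem. The second combines the
$\cC^1$ Mergelyan theorem \cite[Theorem 16]{FFW} with Runge's theorem on
compact surfaces \cite[Theorem 10]{Royden}; the jets on $Q$ are restored by a
small correction from a fixed finite dimensional subspace of $\cM$, using
(R).

The following lemma says that such approximation preserves the
singularities. It plays the role of \cite[Lemmas 3.2 and 3.3]{FW}, and we
prove it by the classical formula for universal denominators (see
\cite{Whitney}).

\begin{lemma}
\label{stable}
There is an integer $N$ with the following property. Let
$f\colon\overline D\to\C^2$ be a $\cC^1$ map, holomorphic on $D$, such that
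$f-\nu$ vanishes to order $N$ on $Q$ and is small enough in
$\cC^1(\overline D)$. Then $f=F\circ\nu$, where
$F\colon\overline\Sigma\to\C^2$ is injective, is a $\cC^1$ embedding near
$b\Sigma$, and is a holomorphic embedding on $\Sigma$.
\end{lemma}

\begin{proof}
Let $p$ be a singular point. Choose affine coordinates and a small bidisc
$\Delta$ centered at $p=0$ such that $z$ presents $\Sigma\cap\overline\Delta$
as a $k$-sheeted covering of a closed disc, branched only over $0$, with $p$
as the only point over $0$. For $z\ne0$ let $x_1,\ldots,x_k\in D$ be the
points with $\nu(x_i)=(z,w_i)\in\overline\Delta$. Let
$W(z,w)=\prod_i(w-w_i)$ be the Weierstrass polynomial of $\Sigma$. On
$\nu^{-1}(\overline\Delta)$, the holomorphic function
$h=(\partial W/\partial w)\circ\nu$ vanishes only over $p$, and
$h(x_i)=\prod_{l\ne i}(w_i-w_l)$. Take $N$ at least as large as the orders of
its zeros, for every singular point $p$.

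Put $u=f-\nu$. Then $u/h$ is holomorphic on $\nu^{-1}(\overline\Delta)$, and
by the maximum principle it is bounded there by a fixed multiple of
$\sup|u|$. So the Lagrange interpolant
\[
  \tilde u(z,w)=\sum_{i=1}^k\frac{u(x_i)}{h(x_i)}\prod_{l\ne i}(w-w_l)
\]
is holomorphic on $\Delta\bs\{z=0\}$ and bounded by a fixed multiple of
$\sup|u|$. It extends holomorphically to $\Delta$, and
$\tilde u\circ\nu=u$. Thus $F=f\circ\nu^{-1}$ is well defined and equals
$\id+\tilde u$ on $\Sigma\cap\Delta$. When $u$ is small, the Cauchy estimates
show that $\id+\tilde u$ is biholomorphic on $\frac12\Delta$.

Away from the singular points, $F$ is $\cC^1$ close to the inclusion. Hence,
for all small $u$, the map $F$ embeds each member of a fixed finite open cover
of $\overline\Sigma$. Being uniformly close to the inclusion, it is also
injective.
\end{proof}

\begin{definition}
A proper holomorphic map $f\colon R\to\C^2$ is \emph{admissible} if
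\begin{itemize}
\item[(a)] $f(R)$ is the zero set of a polynomial $P$,
\item[(b)] $f^{-1}(f(x))=\{x\}$ for all but finitely many $x\in R$, and
\item[(c)] $f$ embeds $bD$, and $f(D)\cap f(bD)=\emptyset$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{algebraic}
There are admissible maps whose restrictions to $\overline D$ satisfy the
hypotheses of Lemma \ref{stable} and are arbitrarily close to $\nu$.
\end{lemma}

\begin{proof}
By (M) there is $f=(f_1,f_2)\in\cM^2$ which is $\cC^1$ close to $\nu$ and
agrees with it to order $N$ on $Q$. We adjust each component by adding a
small generic multiple of a function, given by (R), that vanishes to order
$N$ on $Q$. First we arrange in this way that $f_1$ has a pole at every point
of $S\bs R$. Then $f_1\colon R\to\C$ is a finite branched covering, so $f$ is
proper. Next we fix a regular value $z_0\notin f_1(Q)$ of $f_1$ and arrange
that $f_2$ is injective on the finite set $f_1^{-1}(z_0)$. The product
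\[
  P(z,w)=\prod_{f_1(x)=z}\bigl(w-f_2(x)\bigr),
\]
taken with multiplicities, is a polynomial with zero set $f(R)$. Its
discriminant with respect to $w$ is nonzero at $z_0$, hence at all but
finitely many $z$. This gives (a) and (b), and (c) follows from Lemma
\ref{stable}.
\end{proof}

Our last lemma is a variant of \cite[Lemma 2]{Wold0}; compare also the proof
of \cite[Theorem 5.1]{FW}.

\begin{lemma}
\label{hull}
Let $f$ be admissible. Let $C$ be either empty, or a polynomially convex
compact set which contains $f(K_c)$ and misses $f(bD)$. Then $C\cup f(K_t)$
is polynomially convex for all $t>1$ close enough to $1$.
\end{lemma}

\begin{proof}
Put $C'=f^{-1}(C)$ and take $t\in(1,c)$ so close to $1$ that $C'$ misses the
annuli $\{1\le|\zeta_j|\le t\}$. We claim that no component of
$R\bs(C'\cup K_t)$ is relatively compact in $R$. If $C$ is empty, the
components are punctured discs. Otherwise, suppose that
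$U\subset\{0<|\zeta_j|<t\}$ is a relatively compact component. It either
misses or contains the annulus $\{1\le|\zeta_j|<t\}$. Put $U'=U$ in the first
case and $U'=U\cup\{1\le|\zeta_j|<c\}$ in the second. Since $K_c\subset C'$,
in both cases $U'$ is a relatively compact open set in $R$ whose boundary
lies in $C'$. The maximum principle gives $f(U')\subset\widehat C=C$, which
is absurd. This proves the claim.

Let $X=C\cup f(K_t)$ and suppose that $V=\widehat X\bs X$ is nonempty. As $X$
has the same hull as $C\cup f(bK_t)$, (S) shows that $V$ is a one dimensional
analytic subset of $\C^2\bs X$. Moreover, $V\subset f(R)$. Indeed, if
$x\notin C\cup f(R)$, choose a polynomial $q$ with $q(x)=1$ and $|q|<1$ on
$C$; then $|Pq^n|$ is larger at $x$ than on $X$ for large $n$.

It follows that $f^{-1}(V)$ is an uncountable analytic subset of the open set
$R\bs f^{-1}(X)$, so it contains a component of this set. That component is
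relatively compact in $R$, because $f$ is proper and $V$ is bounded. By (b),
$f^{-1}(X)$ is the union of $C'\cup K_t$ and a finite set, so we have
contradicted the claim.
\end{proof}

\section{Proof of the main result}
\label{proof}

It remains to iterate Theorem \ref{push}. We do this by the push-out method
(see \cite{DE} and \cite[Proposition 5.1]{F1999}), as in \cite{Wold2,FW}.

\begin{theorem}
\label{FB}
Let $f\colon R\to\C^2$ be admissible, let $K\subset D$ be compact, and let
$0<\e<1$. There are a domain $\Omega\subset\C^2$ and a biholomorphic map
$\Phi$ of $\Omega$ onto $\C^2$ such that $f(D)\subset\Omega$,
$f(bD)\cap\Omega=\emptyset$, and $|\Phi-\id|<\e$ on $f(K)$.
\end{theorem}

\begin{proof}
The set $\Gamma=f(bD)$ is a finite union of pairwise disjoint closed real
analytic curves. Put $\Phi_0=\id$ and $C_0=\emptyset$. Suppose that we have
$\Phi_n\in\Aut\C^2$ and a set $C_n$ satisfying the hypothesis of Lemma
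\ref{hull}. Choose $t_n\in(1,c)$ with $t_n<1+2^{-n}$ and $K\subset K_{t_n}$
such that
\[
  L_n=C_n\cup f(K_{t_n})
\]
is polynomially convex. This set misses $\Gamma$. Choose $r_{n+1}>n+1$ with
$|\Phi_n|<r_{n+1}-1$ on $L_n$, and let $B_{n+1}$ be the closed ball of radius
$r_{n+1}$ about $0$. Apply Theorem \ref{push} to $\Phi_n(L_n)$,
$\Phi_n(\Gamma)$ and $B_{n+1}$. It gives $\phi_{n+1}\in\Aut\C^2$ such that
$\Phi_{n+1}=\phi_{n+1}\circ\Phi_n$ and $C_{n+1}=\Phi_{n+1}^{-1}(B_{n+1})$
satisfy
\begin{equation}
\label{step}
  |\Phi_{n+1}-\Phi_n|<2^{-n-1}\e\ \ \text{on } L_n,\qquad
  C_{n+1}\cap\Gamma=\emptyset .
\end{equation}
The set $C_{n+1}$ is polynomially convex and contains $L_n\supset f(K_c)$ in
its interior, so the induction continues.

The increasing union $\Omega=\bigcup_nC_n$ is a domain which contains $f(D)$
and misses $\Gamma$. By \eqref{step}, the maps $\Phi_n$ converge locally
uniformly on $\Omega$ to a holomorphic map $\Phi$, and
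$|\Phi-\Phi_n|<2^{-n}\e$ on $L_n$. For $n=0$ this is the required
approximation.

Let $n\ge1$. Since $\phi_{n+1}$ moves the points of $B_n=\Phi_n(C_n)$ by less
than $1$, Brouwer's theorem shows that $\phi_{n+1}(B_n)$ contains the ball of
radius $r_n-1$ about $0$. Hence $|\Phi_{n+1}|\ge r_n-1$ outside $C_n$, and so
$|\Phi|>n-2$ on $C_{n+1}\bs C_n$. Thus $\Phi\colon\Omega\to\C^2$ is proper.
In particular its fibers are finite, so its Jacobian does not vanish
identically. A nondegenerate limit of injective holomorphic maps is injective
by Hurwitz's theorem. Finally, $\Phi(\Omega)$ is open and closed in $\C^2$,
so it equals $\C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
We may assume that $\e<1$. Lemmas \ref{stable} and \ref{algebraic} give an
admissible map $f$ and an embedding $F$ of $\overline\Sigma$, holomorphic on
$\Sigma$, with $f=F\circ\nu$ on $\overline D$ and $|F-\id|<\e/2$. Apply
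Theorem \ref{FB} to $f$, the compact set $\nu^{-1}(K)$ and the number $\e/2$.
The curve $F(\Sigma)=F(\overline\Sigma)\cap\Omega$ is closed in $\Omega$.
Therefore $\varphi=\Phi\circ F$ is a proper holomorphic embedding of $\Sigma$
into $\C^2$, and $|\varphi-\id|<\e$ on $K$.
\end{proof}

\end{document}
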